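\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newcommand{\nnpar}[1]{\bigbreak\noindent{\scshape #1}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\cha}{\widehat{CH}}
\DeclareMathOperator{\ca}{\widehat{c}}
\DeclareMathOperator{\amap}{a}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diva}{\widehat{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dD}{\mathrm{d}_{\mathcal{D}}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\GS}{\mathrm{GS}}

\title{A short construction of the arithmetic characteristic classes of
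automorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Burgos Gil, Kramer and K\"uhn attached arithmetic characteristic classes
to log-singular hermitian vector bundles, and showed that fully decomposed
automorphic vector bundles are log-singular. We give short proofs of both
theorems in their original generality. We first prove a homotopy lemma for
log-log forms and compare the relevant arithmetic Chow groups with those
of Gillet and Soul\'e, without using a Poincar\'e lemma. Then we bound all
the derivatives of a singular Bott-Chern form at once, by means of a
Riccati equation, and construct the classes. Finally we deduce the result
on automorphic bundles from the statement of Mumford's theorem and the
fact that their curvature is parallel.
\end{abstract}

\tableofcontents

\section{Introduction}

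\nnpar{The main goal.} Let $X$ be an arithmetic variety and $D$ a normal
crossing divisor on its complex points. The main theorem of J.~I.~Burgos
Gil, J.~Kramer and U.~K\"uhn \cite[Theorem 4.1]{BKK} says that the
arithmetic characteristic classes of Gillet and Soul\'e extend, uniquely
and with their usual properties, to vector bundles whose metric is
log-singular along $D$. Our aim is a short proof of this result (theorem
\ref{thm:main}). It applies to Shimura varieties through a second result,
\cite[Theorem 5.3]{BKK}, by which the invariant metric of a fully
decomposed automorphic vector bundle is good of infinite order, hence
log-singular. We give a short proof of that as well (theorem
\ref{thm:aut}). References to \cite{BKK} follow the numbering of the arXiv
version.

\nnpar{Background results.} Arithmetic characteristic classes for smooth
metrics are due to H.~Gillet and C.~Soul\'e \cite{GS2}. Invariant metrics
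on automorphic bundles do not stay smooth at the boundary of a toroidal
compactification, but D.~Mumford \cite{Mu} proved that they are
\emph{good}: the connection and the curvature are bounded with respect to
a Poincar\'e metric. Arithmetic Chow rings that admit singular forms were
constructed in \cite{Chow}, where line bundles are treated. Higher rank
is the subject of \cite{BKK}.

We know of no other proof of the two theorems. The later work of
S.~Finski \cite[\S2.5]{Fi} on singular Bott-Chern forms relies on the
arguments of \cite{BKK}. The adelic classes of J.~Gao \cite{Ga} are
numerical, and are not elements of the groups considered here.

\nnpar{Arithmetic characteristic classes.} We keep the definition of
\cite{BKK}. Given a log-singular metric $h$ on $E$, one chooses a smooth
metric $h_{0}$ and puts
\begin{displaymath}
\widehat\phi(E,h)=\widehat\phi(E,h_{0})+\amap\bigl(\phi(E,h_{0},h)\bigr),
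\end{displaymath}
where $\phi(E,h_{0},h)$ is the Bott-Chern form. There are three things to
prove. The Bott-Chern form must be log-log, which is a condition on all
its derivatives. The sum must be independent of $h_{0}$ and have the
required properties. And the class of Gillet and Soul\'e must be
transported to the group in which the sum is taken.

\nnpar{Discussion of results.} The first point is the central one. In
\cite[\S3.5]{BKK} the integral over $\PP$ that defines the Bott-Chern
form is cut in two, a new class of singular functions is introduced, and
four inverse matrices are shown to belong to it by a joint induction. We
retain from that proof the idea of expressing the derivative of an
inverse matrix through the matrix itself. The new observation is that one
\emph{bounded} matrix suffices. If $H_{0}$ and $H$ are the matrices of the
two metrics, then $R=(1+|t|^{2}HH_{0}^{-1})^{-1}$ satisfies a Riccati
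equation, each term of which contains both $R$ and $1-R$. The products of
their entries therefore generate an ideal that is stable under
differentiation. Since $1-R$ is small near $t=0$ and $R$ is small near
$t=\infty$, one elementary integral bounds every derivative.

The second point follows from a homotopy lemma, which is the
$\PP$-deformation argument of \cite{BGS} and \cite{GS2} applied to
log-log forms. It replaces the iterated Bott-Chern forms of
\cite[\S3.3]{BKK} and their estimates. For the third point, \cite{BKK}
uses a purity theorem, which rests on a Poincar\'e lemma and on the
cohomology of blow-ups (\S\S1.3, 1.4 and 2.5 there). We observe instead
that the comparison map is bijective already on arithmetic cycles.

For automorphic bundles, \cite{BKK} goes back into Mumford's proof and
differentiates his estimates on homogeneous cones by means of Jordan
algebras. We use only the statement of his theorem. The higher derivatives
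are then controlled by the classical fact that the curvature is parallel,
together with the interior gradient estimate for the Laplacian.

From \cite{BKK} we take only the objects that occur in the statements,
including the arithmetic Chow groups with their products and inverse
images. The results that we quote come from \cite{Chow}, \cite{GS1},
\cite{GS2}, \cite{Mu} and textbooks, and are stated where they are needed.
The Poincar\'e lemma of \cite{BKK}, which is of independent interest, is
neither used nor reproved.

\nnpar{Outline of paper.} Section \ref{sec:forms} recalls the growth
conditions and contains the homotopy lemma. Section \ref{sec:chow} deals
with the arithmetic Chow groups and section \ref{sec:bc} with Bott-Chern
forms. The main theorem is proved in section \ref{sec:classes}. Section
\ref{sec:aut}, on automorphic bundles, needs only the definitions made
before it.

\section{Log-log differential forms}\label{sec:forms}

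\subsection{Growth conditions}

\nnpar{General notations.} Let $M$ be a complex manifold of dimension $d$
and $D$ a normal crossing divisor. We work on coordinate polydiscs $V$ with
$|z_{a}|<e^{-e}$ and $D\cap V=\{z_{1}\cdots z_{k}=0\}$. Put
\begin{displaymath}
w_{a}=\log z_{a},\quad \rho_{a}=\frac{1}{\log(1/|z_{a}|)}\quad(a\le k),
\qquad\quad w_{a}=z_{a},\quad \rho_{a}=1\quad(a>k),
\end{displaymath}
and $\lambda=e/(\rho_{1}\cdots\rho_{d})$. The vector fields
$\partial_{a}=\partial/\partial w_{a}$ and
$\bar\partial_{a}=\partial/\partial\bar w_{a}$ are single valued on
$V\setminus D$. A \emph{derivative} of a function always means the result
of applying a finite, possibly empty, product of these fields. The
\emph{coefficients} of a form are taken with respect to the monomials in
the $\rho_{a}\dd w_{a}$ and $\rho_{a}\dd\bar w_{a}$.

We write $f\prec g$ for $|f|\le Cg$. All estimates are local on $M$: they
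are meant on $V'\setminus D$ for every $V'\Subset V$. The constant $C$ and
the exponents $N$ may depend on $V'$ and on the derivative considered.

\begin{definition}
A smooth function on $V\setminus D$ has \emph{log growth}, \emph{log-log
growth} or \emph{Poincar\'e growth} if each of its derivatives is
$\prec\lambda^{N}$, $\prec(\log\lambda)^{N}$ or $\prec1$, respectively. A
form has log-log growth or Poincar\'e growth if its coefficients do. A form
$\eta$ is \emph{log-log} if $\eta$, $\partial\eta$, $\bar\partial\eta$ and
$\partial\bar\partial\eta$ have log-log growth.
\end{definition}

For $a\le k$ we have $z_{a}^{m}(\partial/\partial z_{a})^{m}=
\partial_{a}(\partial_{a}-1)\cdots(\partial_{a}-m+1)$, so these are the
conditions called ``of infinite order'' in \cite[\S1]{BKK}. Note that every
derivative of $\rho_{a}^{\pm1}$ is $\prec\rho_{a}^{\pm1}$. The log-log forms
are a bigraded algebra that contains the smooth forms and is stable under
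$\partial$, $\bar\partial$ and conjugation.

\nnpar{Inverse images.} All these conditions are preserved by a
holomorphic map $f\colon M'\to M$ with $f^{-1}(D)\subseteq D'$. Indeed, for
$a\le k$ the function $f^{*}z_{a}$ is locally a unit times a monomial
$\prod_{b\le k'}(z'_{b})^{m_{ab}}$. Hence all the functions
$\partial'_{b}f^{*}w_{a}$ are holomorphic across $D'$, we have
$f^{*}\lambda\prec(\lambda')^{N}$, and $f^{*}\rho_{a}\prec\rho'_{b}$
whenever $m_{ab}>0$. The claim follows by the chain rule.

\subsection{Integration along the projective line}

Let $t$ be the coordinate of $\PP$, let $q\colon M\times\PP\to M$ be the
projection, and let $\iota_{0},\iota_{\infty}$ be its sections $t=0$ and
$t=\infty$. On $M\times\PP$ we always use the divisor $D\times\PP$. Put
$\ell=\log|t|^{2}$. As currents,
\begin{equation}\label{eq:PL}
\partial\ell=\frac{\dd t}{t},\qquad
\bar\partial\ell=\frac{\dd\bar t}{\bar t},\qquad
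\partial\bar\partial\ell=2\pi i\,(\delta_{\infty}-\delta_{0}).
\end{equation}

\begin{lemma}\label{lem:homotopy}
Let $\eta$ be a log-log form on $M\times\PP$ with
$\partial\bar\partial\eta=0$. Then
$\iota_{\infty}^{*}\eta-\iota_{0}^{*}\eta=\partial u+\bar\partial v$ for
some log-log forms $u,v$ on $M$.
\end{lemma}

\begin{proof}
On $(M\setminus D)\times\PP$ we have $\partial\bar\partial\ell\wedge\eta=
\partial(\bar\partial\ell\wedge\eta)+\bar\partial(\ell\,\partial\eta)$. So
the equation holds with
\begin{displaymath}
u=\frac{1}{2\pi i}\int_{\PP}\bar\partial\ell\wedge\eta,\qquad
v=\frac{1}{2\pi i}\int_{\PP}\ell\,\partial\eta .
\end{displaymath}
By the Leibniz rule, $u$, $v$ and their images under $\partial$,
$\bar\partial$, $\partial\bar\partial$ are linear combinations of integrals
$\int_{\PP}\mu\wedge\gamma$. Here $\mu$ is $\ell$ or one of the currents
\eqref{eq:PL}, all of which have order zero, and $\gamma$ is $\eta$,
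$\partial\eta$ or $\bar\partial\eta$. Since $\PP$ is compact, the log-log
bounds for $\gamma$ are uniform along the fibres. Differentiating under the
integral sign, we see that these integrals have log-log growth.
\end{proof}

\section{Arithmetic Chow rings with log-log forms}\label{sec:chow}

\subsection{Definitions and formal properties}

\nnpar{Arithmetic Chow groups.} Fix an arithmetic ring $A$ and a subring
$B\subseteq\mathbb{R}$. A \emph{pair} $(X,D)$ consists of a regular scheme
$X$, flat and quasi-projective over $A$, and a normal crossing divisor $D$
on the associated complex manifold $X_{\infty}$, stable under complex
conjugation $F_{\infty}$. A \emph{morphism of pairs}
$f\colon(Y,D')\to(X,D)$ is an $A$-morphism with $f^{-1}(D)\subseteq D'$.

We write $\DD$ for the complex $\DD_{\mathrm{l,ll,a}}$ of
\cite[\S2.5]{BKK}. Its global sections are made of the log-log forms on
$X_{\infty}$ that are fixed by $\overline{F_{\infty}^{*}}$, with no
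condition at infinity. Among these, $\DD^{2p}(X,p)$ consists of the
$(p,p)$-forms with values in $(2\pi i)^{p}\mathbb{R}$, and
$\DD^{2p-1}(X,p)$ of the $(p-1,p-1)$-forms with values in
$(2\pi i)^{p-1}\mathbb{R}$. The differential between them is
$\dD=-2\partial\bar\partial$. A tilde denotes classes modulo $\Img\dD$. An
element of $\DD^{2p-1}(X,p)$ lies in $\Img\dD$ if and only if it equals
$\partial u+\bar\partial v$ with $u,v$ log-log, because the reality and
invariance conditions on $u+v$ can be obtained by averaging. Over the
complement of a Zariski closed set $Y$ the forms may also have log growth
along $Y$, on an embedded resolution.

A \emph{Green object} for a cycle $y$ of codimension $p$ is a pair
$(\omega,\widetilde g)$ that represents the class of $y$ in cohomology with
supports. Here $\omega\in\DD^{2p}(X,p)$ is closed, $g$ is a section of
$\DD^{2p-1}(p)$ off a closed set of codimension at least $p$, and
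$\dD g=\omega$. An \emph{arithmetic cycle} is a cycle with coefficients in
$B$ together with a Green object. Dividing by the $B$-span of the cycles
$\diva f$ of rational functions on subvarieties of codimension $p-1$, one
obtains the group $\cha^{p}_{B}(X,\DD_{\mathrm{l,ll,a}})$ of \cite{BKK}. We
denote it by $\cha^{p}_{B}(X,D)$.

\nnpar{Formal properties.} Let $\zeta$ and $\omega$ send the class of
$(y,(\omega,\widetilde g))$ to the class of $y$ in the Chow group and to the
form $\omega$. For $\eta\in\widetilde\DD^{2p-1}(X,p)$, let $\amap(\eta)$ be
the class of $(0,(\dD\eta,\eta))$. The following facts belong to the general
formalism of \cite[\S\S2--4]{Chow}. They require no knowledge of the
cohomology of $\DD$.
\begin{enumerate}[(F1)]
\item Every cycle has a Green object with values in the subcomplex
$\DD_{\log}$ of \cite[\S5]{Chow}, and its Green objects are obtained from
any one of them by adding the pairs $(\dD\eta,\eta)$. One has
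$\Ker\zeta=\Img\amap$ and $\omega\circ\amap=\dD$.
\item Morphisms of pairs induce inverse images, which are functorial and
commute with $\zeta$, $\omega$, $\amap$ and products. The maps $\zeta$ and
$\omega$ are multiplicative, and
$\amap(\eta)\cdot x=\amap(\eta\wedge\omega(x))$.
\item The map $\cha^{*}_{B}(X,\DD_{\log})\to\cha^{*}_{B}(X,D)$ commutes with
inverse images and products.
\end{enumerate}
As in \cite{BKK} and \cite{Chow}, products are defined after tensoring with
$\mathbb{Q}$. Formulas that involve them are to be read in this way.

\begin{lemma}\label{lem:rigid}
Let $x,x'\in\cha^{*}_{B}(X\times\PP,D\times\PP)$ have the same images under
$\zeta$ and $\omega$. If $\iota_{0}^{*}x=\iota_{0}^{*}x'$, then
$\iota_{\infty}^{*}x=\iota_{\infty}^{*}x'$.
\end{lemma}

\begin{proof}
By (F1), $x-x'=\amap(\eta)$ with $\partial\bar\partial\eta=0$. Lemma
\ref{lem:homotopy} gives
$\amap(\iota_{\infty}^{*}\eta)=\amap(\iota_{0}^{*}\eta)=0$.
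\end{proof}

\subsection{Comparison with the groups of Gillet and Soul\'e}

Let $\cha^{p}_{B}(X)$ be the group of \cite{GS1}, with coefficients in $B$
introduced as above. Green currents are taken modulo
$\Img\partial+\Img\bar\partial$. For $D=\emptyset$ consider the rule
\begin{equation}\label{eq:psi}
\psi\bigl(y,(\omega,\widetilde g)\bigr)=\bigl(y,\,2(2\pi i)^{1-p}[g]\bigr),
\end{equation}
where $[g]$ is the current of integration against $g$. (In \cite{BKK} and
\cite{Chow} the symbol $[g]_{X}$ includes a factor $(2\pi i)^{-d}$.) We
quote three results.
\begin{enumerate}[(G1)]
\item Let $Y$ have codimension at least $p$, and let $\gamma$ be a form of
degree $m$ on $X_{\infty}\setminus Y$ that is log along an embedded
resolution of $Y$. If $m<2p$, then $\gamma$ is locally integrable on
$X_{\infty}$. If $m<2p-1$, then $\dd[\gamma]=[\dd\gamma]$. This is
\cite[Lemma 7.13]{Chow}, which covers the larger class of pre-log forms.
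\item The rule \eqref{eq:psi} sends $\DD_{\log}$-Green objects to Green
currents with associated form $(2\pi i)^{-p}\omega$, and $\diva f$ to
$(\dv f,-[\log|f|^{2}])$. The induced map on $\cha^{*}(X,\DD_{\log})$
commutes with products and inverse images. See \cite{Bu} and
\cite[Theorem 6.23]{Chow}, together with the remark made there on the
quasi-projective case.
\item A current $T$ with $\partial\bar\partial T$ smooth is smooth modulo
$\Img\partial+\Img\bar\partial$. If a smooth form equals
$\partial u+\bar\partial v$ with currents $u,v$, then $u,v$ can be chosen
smooth \cite[Theorem 1.2.2]{GS1}.
\end{enumerate}

\begin{proposition}\label{prop:psi}
The rule \eqref{eq:psi} defines an isomorphism
$\psi\colon\cha^{*}_{B}(X,\emptyset)\to\cha^{*}_{B}(X)$ that commutes with
products and inverse images.
\end{proposition}

\begin{proof}
By (G1), the current $[g]$ exists and its class depends only on
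$\widetilde g$. Fix a cycle $y$ and a $\DD_{\log}$-Green object
$(\omega_{0},\widetilde g_{0})$ for it. By (F1), the Green objects of $y$
are the pairs $(\omega_{0}+\dD\eta,\widetilde g_{0}+\eta)$ with
$\eta\in\widetilde\DD^{2p-1}(X,p)$. Since $D$ is empty, $\eta$ is the class
of an arbitrary smooth form of the appropriate type and symmetry. By (G2)
and (G3), as $\eta$ varies, $2(2\pi i)^{1-p}([g_{0}]+[\eta])$ runs exactly
once through the Green currents of $y$. Thus $\psi$ is bijective on
arithmetic cycles. By (G2) it matches the generators of rational
equivalence, so it induces an isomorphism.

Every class is the sum of a class coming from $\DD_{\log}$ and a class
$\amap(\eta)$. For classes of the first kind the compatibilities are (F3)
and (G2). Inverse images and products that involve $\amap(\eta)$ are given
in both theories by the formulas in (F2).
\end{proof}

\section{Bott-Chern forms of log-singular metrics}\label{sec:bc}

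\subsection{Chern forms and transgression}

\nnpar{Singular metrics.} Let $E$ be a holomorphic vector bundle of rank
$n$ on $M$, and $h$ a smooth hermitian metric on $E$ over $M\setminus D$.
In a holomorphic frame of $E$ over $V$ we write
\begin{displaymath}
H=\bigl(h(e_{j},e_{l})\bigr),\qquad \theta=\partial H\cdot H^{-1},\qquad
\Theta=\bar\partial\theta .
\end{displaymath}
With $*$ denoting the conjugate transpose, we have
\begin{equation}\label{eq:H}
\partial H=\theta H,\qquad \bar\partial H=H\theta^{*},\qquad
\dd\log\det H=\tr(\theta+\theta^{*}).
\end{equation}

\begin{definition}
Assume that $\|H\|\prec\lambda^{N}$ and $\det H^{-1}\prec\lambda^{N}$. The
metric $h$ is
\begin{enumerate}[(i)]
\item \emph{good}, if $\theta$ and $\dd\theta$ have bounded coefficients;
\item \emph{good of infinite order}, if $\theta$, $\partial\theta$,
$\bar\partial\theta$, $\partial\bar\partial\theta$ have Poincar\'e growth;
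\item \emph{log-singular}, if the entries of $\theta$ are log-log.
\end{enumerate}
\end{definition}

In cases (ii) and (iii), \cite{BKK} also requires $H$ and $\det H^{-1}$ to
have log growth. This is automatic, by repeated differentiation of
\eqref{eq:H}. The three conditions are independent of the frame and are
stable under orthogonal sums and duals. Clearly (ii) implies (iii), and
(iii) is stable under inverse images. A \emph{smooth} metric will be one
that is smooth on all of $M$.

\nnpar{Bott-Chern forms.} A symmetric power series
$\phi\in B[[T_{1},\dots,T_{n}]]$ defines an invariant power series on
matrices, and the \emph{Chern form} is $\phi(E,h)=\phi(-\Theta)$. Given
another metric $h_{0}$, the formula
\begin{equation}\label{eq:path}
\widetilde h=\frac{h_{0}+|t|^{2}h}{1+|t|^{2}}
\end{equation}
defines a metric on $q^{*}E$ over $(M\setminus D)\times\PP$, equal to $h_{0}$
at $t=0$ and to $h$ at $t=\infty$. Put $\Phi=\phi(q^{*}E,\widetilde h)$. The
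\emph{Bott-Chern form} used in \cite[\S3.2]{BKK} is
\begin{displaymath}
\phi(E,h_{0},h)=-\frac{1}{4\pi i}\int_{\PP}\ell\,\Phi .
\end{displaymath}
It commutes with inverse images and vanishes if $h=h_{0}$. Since
$\partial\Phi=\bar\partial\Phi=0$, its images under $\partial$,
$\bar\partial$ and $\partial\bar\partial$ are obtained by applying these
operators to $\ell$. In particular, by \eqref{eq:PL},
\begin{equation}\label{eq:ddbar}
-2\partial\bar\partial\,\phi(E,h_{0},h)=\phi(E,h)-\phi(E,h_{0}).
\end{equation}
For a line bundle and $\phi=T_{1}$ we have
$\Phi=q^{*}\phi(E,h_{0})+\partial\bar\partial\log(\widetilde h/h_{0})$, so
\eqref{eq:PL} gives
\begin{equation}\label{eq:line}
\phi(E,h_{0},h)=-\tfrac12\log(h/h_{0}).
\end{equation}

\subsection{The singularities of Bott-Chern forms}

\begin{theorem}\label{thm:bc}
If $h_{0}$ is smooth and $h$ is log-singular, then $\phi(E,h_{0},h)$ is a
log-log form.
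\end{theorem}

\begin{proof}
The right hand side of \eqref{eq:ddbar} has log-log growth. Writing
$\tau=\dd t/t$, we are left to show the same for
\begin{equation}\label{eq:three}
\int_{\PP}\ell\,\Phi,\qquad \int_{\PP}\tau\wedge\Phi,\qquad
\int_{\PP}\bar\tau\wedge\Phi .
\end{equation}
We work on $(V\setminus D)\times\mathbb{C}^{*}$, and all constants will be
independent of $t$. Let $H_{0},\theta_{0},\Theta_{0}$ be the matrices of
$h_{0}$, and put
\begin{displaymath}
g=|t|^{2}HH_{0}^{-1},\qquad R=(1+g)^{-1},\qquad S=1-R=gR=Rg .
\end{displaymath}

\emph{The size of $R$ and $S$.} The matrices $H_{0}^{\pm1/2}$ are bounded,
and $H_{0}^{-1/2}gH_{0}^{1/2}$ is hermitian and positive. Its eigenvalues
$\nu$ satisfy $\lambda^{-N}e^{\ell}\prec\nu\prec\lambda^{N}e^{\ell}$. The
corresponding eigenvalues of $R$ and $S$ are $1/(1+\nu)\le\min(1,1/\nu)$
and $\nu/(1+\nu)\le\min(1,\nu)$. Hence
\begin{equation}\label{eq:size}
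\|R\|\prec1,\qquad \|S\|\prec1,\qquad
\|R\|\,\|S\|\prec\varepsilon:=\min\bigl(1,\lambda^{N}e^{-|\ell|}\bigr).
\end{equation}
The function $\kappa=|t|^{2}/(1+|t|^{2})^{2}$ is also at most $\varepsilon$.

\emph{The Riccati equation.} Put $\alpha=\theta-\theta_{0}+\tau$ and
$\beta=H_{0}\alpha^{*}H_{0}^{-1}$, where scalars stand for scalar matrices.
By \eqref{eq:H} we have $\partial g=(\theta+\tau)g-g\theta_{0}$ and
$\bar\partial g=g\beta$. Since $\dd R=-R\,\dd g\,R$, this gives
\begin{equation}\label{eq:riccati}
\partial R=S\theta_{0}R-R(\theta+\tau)S,\qquad \bar\partial R=-S\beta R .
\end{equation}
Let $\mathcal{A}$ be the ring generated by the functions of log-log growth
on $V\setminus D$, the entries of $R$, and $\kappa$. Let $\mathcal{I}$ be the
ideal generated by $\kappa$ and by the products of an entry of $R$ with an
entry of $S$. By \eqref{eq:riccati}, the entries of $\partial_{a}R$ and
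$\bar\partial_{a}R$ lie in $\mathcal{I}$. Therefore $\mathcal{A}$ and
$\mathcal{I}$ are stable under all $\partial_{a}$ and $\bar\partial_{a}$. By
\eqref{eq:size}, every $f\in\mathcal{I}$ satisfies
$f\prec(\log\lambda)^{N'}\varepsilon$ for some $N'$.

Now $|\tau\wedge\bar\tau|=\dd\ell\,\dd(\arg t)$. Cutting the real line at
$|\ell|=N\log\lambda$, we find
\begin{displaymath}
\int_{-\infty}^{\infty}(1+|\ell|)\,\varepsilon\,\dd\ell\prec(\log\lambda)^{2}.
\end{displaymath}
So each of the functions
\begin{equation}\label{eq:int}
\int_{\mathbb{C}^{*}}\ell^{j}f\,\tau\wedge\bar\tau
\qquad(f\in\mathcal{I},\ j=0,1)
\end{equation}
is bounded by a power of $\log\lambda$. The same estimate allows us to
differentiate under the integral sign, and every derivative is again of the
form \eqref{eq:int}. Thus the functions \eqref{eq:int} have log-log growth.

\emph{The curvature.} The inverse of $H_{0}+|t|^{2}H$ is $H_{0}^{-1}R$.
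Hence the connection matrix of $\widetilde h$ is
\begin{displaymath}
\theta_{0}R+(\theta+\tau)S-\partial\log(1+|t|^{2}),
\end{displaymath}
and by \eqref{eq:riccati} its curvature is
\begin{equation}\label{eq:curv}
\Theta_{0}R+\Theta S-\alpha\wedge S\beta R+\kappa\,\tau\wedge\bar\tau .
\end{equation}
Expand forms in monomials in $\rho_{a}\dd w_{a}$, $\rho_{a}\dd\bar w_{a}$,
$\tau$ and $\bar\tau$. Consider the forms such that all coefficients lie in
$\mathcal{A}$, and those of the monomials containing $\tau$ or $\bar\tau$
lie in $\mathcal{I}$. They make up an algebra, which contains the entries of
\eqref{eq:curv} and hence contains $\Phi$. Only monomials of $\Phi$
containing $\tau$ or $\bar\tau$ contribute to the integrals
\eqref{eq:three}. The coefficients of these integrals are therefore of the
form \eqref{eq:int}.
\end{proof}

\nnpar{Bott-Chern classes.} We now let $M=X_{\infty}$ for a pair $(X,D)$.
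Until the end of section \ref{sec:classes}, vector bundles are defined on
$X$ and metrics are invariant under $F_{\infty}$. By theorem \ref{thm:bc},
the form $\phi(E,h_{0},h)$ has a class in
$\bigoplus_{p}\widetilde\DD^{2p-1}(X,p)$.

\begin{corollary}
If $h_{0},h_{1}$ are smooth and $h$ is log-singular, then
$\phi(E,h_{0},h_{1})+\phi(E,h_{1},h)$ and $\phi(E,h_{0},h)$ have the same
class.
\end{corollary}

\begin{proof}
Let $h_{01}$ be the smooth metric on $q^{*}E$ that joins $h_{0}$ to $h_{1}$
as in \eqref{eq:path}. The form
\begin{displaymath}
\eta=\phi(q^{*}E,q^{*}h_{0},h_{01})+\phi(q^{*}E,h_{01},q^{*}h)
-\phi(q^{*}E,q^{*}h_{0},q^{*}h)
\end{displaymath}
is log-log by theorem \ref{thm:bc} applied on $M\times\PP$. It satisfies
$\partial\bar\partial\eta=0$ by \eqref{eq:ddbar}, and $\iota_{0}^{*}\eta=0$.
Apply lemma \ref{lem:homotopy}.
\end{proof}

Consequently, for two log-singular metrics $h'$ and $h$, the class of
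$\phi(E,h_{0},h)-\phi(E,h_{0},h')$ is independent of the smooth metric
$h_{0}$. This is the \emph{Bott-Chern class} $\widetilde\phi(E,h',h)$ of
\cite[\S3.5]{BKK}.

\section{Characteristic classes of log-singular hermitian vector
bundles}\label{sec:classes}

\nnpar{The smooth case.} To every vector bundle $\overline E$ with a smooth
metric, Gillet and Soul\'e attach a class
$\widehat\phi_{\GS}(\overline E)\in\cha^{*}_{B}(X)$. These classes satisfy
properties (1)--(4) below, with their normalization of Chern forms, and the
image of $\widehat\phi_{\GS}(\overline E)$ in the Chow group does not depend
on the metric \cite[\S4]{GS2}.

\nnpar{The main theorem.} We write $\ca_{1}$ for the class attached to
$n=1$ and $\phi=T_{1}$.

\begin{theorem}[Burgos Gil, Kramer, K\"uhn]\label{thm:main}
Let $\phi\in B[[T_{1},\dots,T_{n}]]$ be symmetric. There is exactly one
assignment of classes $\widehat\phi(\overline E)\in\cha^{*}_{B}(X,D)$ to the
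log-singular hermitian vector bundles $\overline E=(E,h)$ of rank $n$ on all
pairs $(X,D)$ for which the following hold.
\begin{enumerate}[\rm(1)]
\item \emph{Functoriality.} For every morphism of pairs $f$,
$f^{*}\widehat\phi(\overline E)=\widehat\phi(f^{*}\overline E)$.
\item \emph{Normalization.} If $\overline E$ is the orthogonal sum of line
bundles $\overline L_{1},\dots,\overline L_{n}$, then
$\widehat\phi(\overline E)=
\phi(\ca_{1}(\overline L_{1}),\dots,\ca_{1}(\overline L_{n}))$.
\item \emph{Twists.} Write
$\phi(T_{1}+T,\dots,T_{n}+T)=\sum_{j}\phi_{j}(T_{1},\dots,T_{n})T^{j}$. For
every log-singular line bundle $\overline L$,
\begin{displaymath}
\widehat\phi(\overline E\otimes\overline L)=
\sum_{j}\widehat\phi_{j}(\overline E)\,\ca_{1}(\overline L)^{j}.
\end{displaymath}
\item \emph{Chern forms.} $\omega(\widehat\phi(\overline E))=\phi(E,h)$.
\item \emph{Change of metrics.} For every log-singular metric $h'$ on $E$,
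\begin{displaymath}
\widehat\phi(E,h)=\widehat\phi(E,h')+\amap\bigl(\widetilde\phi(E,h',h)\bigr).
\end{displaymath}
\item \emph{Comparison.} If $D=\emptyset$, then
$\psi(\widehat\phi(\overline E))=\widehat\phi_{\GS}(\overline E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $h_{0}$ be a smooth metric on $E$. By (6) and (1),
$\widehat\phi(E,h_{0})$ must be the inverse image of
$\psi^{-1}(\widehat\phi_{\GS}(E,h_{0}))$ under $(X,D)\to(X,\emptyset)$. By
(5), $\widehat\phi(E,h)$ must then be
\begin{equation}\label{eq:def}
x(h_{0},h):=\widehat\phi(E,h_{0})+\amap\bigl(\phi(E,h_{0},h)\bigr).
\end{equation}

\emph{Existence.} We define the classes of smooth metrics as just
described. They satisfy (1)--(4) and (6), by proposition \ref{prop:psi} and
(F2). Theorem \ref{thm:bc} shows that \eqref{eq:def} makes sense. The class
$x(h_{0},h)$ commutes with inverse images, its image under $\zeta$ is
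independent of both metrics, and its image under $\omega$ is $\phi(E,h)$ by
\eqref{eq:ddbar}.

Let $h_{01}$ join two smooth metrics $h_{0}$ and $h_{1}$ as in
\eqref{eq:path}. Lemma \ref{lem:rigid}, applied to $x(h_{01},q^{*}h)$ and
$x(q^{*}h_{0},q^{*}h)$, gives $x(h_{1},h)=x(h_{0},h)$. We may therefore put
$\widehat\phi(E,h)=x(h_{0},h)$. For smooth $h$ the choice $h_{0}=h$ returns
the class already defined. Properties (1), (4), (5) and (6) are now clear.

\emph{Normalization.} Any log-singular metric $m$ on a line bundle $L$ can
be deformed to a smooth metric $m_{0}$, as follows. The function
$f=\log(m/m_{0})$ is log-log by \eqref{eq:line} and theorem \ref{thm:bc}. On
$q^{*}L$ put
\begin{displaymath}
m^{\sharp}=e^{\chi f}m_{0},\qquad \chi=\frac{|t|^{2}}{1+|t|^{2}} .
\end{displaymath}
This metric lies between $m_{0}$ and $m$, and its connection form differs
from that of $m_{0}$ by the log-log form $\partial(\chi f)$. So $m^{\sharp}$
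is log-singular on $X\times\PP$. It equals $m_{0}$ at $t=0$ and $m$ at
$t=\infty$.

Deform each $\overline L_{j}$ in this way, and form the two sides of (2) on
$X\times\PP$. They have the same image under $\omega$, by (4). They have the
same image under $\zeta$, because these images are independent of the
metrics and (2) holds for smooth metrics. They agree at $t=0$, where the
metrics are smooth. By lemma \ref{lem:rigid} they agree at $t=\infty$, which
is (2).

\emph{Twists.} The same argument, applied to $q^{*}\overline E$ and
$(q^{*}L,m^{\sharp})$, reduces (3) to the case where the metric $m$ of
$\overline L$ is smooth. In that case we use the smooth metric
$h_{0}\otimes m$ on $E\otimes L$. The metric \eqref{eq:path} becomes
$\widetilde h\otimes m$, and hence
\begin{displaymath}
\phi(E\otimes L,h_{0}\otimes m,h\otimes m)=
\sum_{j}\phi_{j}(E,h_{0},h)\wedge\omega(\ca_{1}(\overline L))^{j}.
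\end{displaymath}
By the smooth case of (3) and by (F2),
\begin{displaymath}
\widehat\phi(\overline E\otimes\overline L)=
\sum_{j}\Bigl(\widehat\phi_{j}(E,h_{0})+
\amap\bigl(\phi_{j}(E,h_{0},h)\bigr)\Bigr)\ca_{1}(\overline L)^{j}
=\sum_{j}\widehat\phi_{j}(\overline E)\,\ca_{1}(\overline L)^{j}.
\qedhere
\end{displaymath}
\end{proof}

By \eqref{eq:line} and \eqref{eq:def}, $\ca_{1}(L,m)$ is the usual class: it
is given by the divisor of a rational section $s$ and the Green function
$-\frac12\log m(s,s)$.

\section{Automorphic vector bundles}\label{sec:aut}

\subsection{Good metrics with parallel curvature}

Suppose that $M\setminus D$ carries a K\"ahler metric. The curvature of a
hermitian vector bundle is \emph{parallel} if it is annihilated by the
connection $\nabla$ induced by the Chern connections of the bundle and of
the tangent bundle.

\begin{proposition}\label{prop:boot}
Assume that the K\"ahler metric is good as a metric on $T_{M}(-\log D)$,
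that $(E,h)$ is good, and that both bundles have parallel curvature. Then
$h$ is good of infinite order.
\end{proposition}

\begin{proof}
We may replace $E$ by $E\oplus T_{M}(-\log D)$. On the second summand we use
the frame $\partial_{1},\dots,\partial_{d}$. Write
\begin{displaymath}
\theta=\sum_{a}\theta_{a}\,\dd w_{a},\qquad
\Theta_{ab}=\bar\partial_{b}\theta_{a},\qquad
\nabla_{\partial_{a}}\partial_{c}=\sum_{j}C^{j}_{ac}\,\partial_{j}.
\end{displaymath}
Thus $C^{j}_{ac}$ is an entry of $\theta_{a}$. The K\"ahler condition says
that $C^{j}_{ca}=C^{j}_{ac}$. With this symmetry, the equation
$\nabla\Theta=0$ reads
\begin{equation}\label{eq:parallel}
\partial_{c}\Theta_{ab}=[\theta_{c},\Theta_{ab}]+
\sum_{j}C^{j}_{ac}\,\Theta_{jb},\qquad
\bar\partial_{c}\Theta_{ab}=\sum_{j}\overline{C^{j}_{bc}}\,\Theta_{aj}.
\end{equation}

We prove by induction on $m$ that the derivatives of order at most $m$ of
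$\theta_{a}$ are $\prec\rho_{a}$, and that those of $\Theta_{ab}$ are
$\prec\rho_{a}\rho_{b}$. For $m=0$ this holds because the metrics are good.
Assume it for $m$. Since all $\rho_{j}\le1$, the derivatives of order at
most $m$ of the right hand sides of \eqref{eq:parallel} are
$\prec\rho_{a}\rho_{b}$. This is the assertion of order $m+1$ for
$\Theta_{ab}$.

Next let $v$ be a derivative of order $m$ of an entry of $\theta_{a}$, and
let $\Delta=4\sum_{b}\partial_{b}\bar\partial_{b}$ be the euclidean Laplacian
in the coordinates $w$. Then $\Delta v$ is a combination of derivatives of
order $m+1$ of entries of the $\Theta_{ab}$. Hence $v\prec\rho_{a}$ and
$\Delta v\prec\rho_{a}$. On a ball $U$ of centre $w$ and radius $r$ one has
the interior gradient estimate \cite[\S3.4]{GT}
\begin{displaymath}
|\operatorname{grad}v(w)|\le
C\Bigl(r^{-1}\sup_{U}|v|+r\sup_{U}|\Delta v|\Bigr),
\end{displaymath}
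where $C$ depends only on $d$. Given polydiscs $V'\Subset V''\Subset V$,
there is a fixed $r\le1$ such that $U$ lies over $V''\setminus D$ whenever
$w$ lies over $V'\setminus D$. For $a\le k$ the function
$1/\rho_{a}=-\operatorname{Re}w_{a}>e$ differs on $U$ by at most $1$ from its
value at the centre. Therefore $\operatorname{grad}v\prec\rho_{a}$, and the
induction is complete.

So $\theta$ and $\Theta=\bar\partial\theta$ have Poincar\'e growth. The same
then holds for $\partial\theta=\theta\wedge\theta$ and
$\partial\bar\partial\theta=\theta\wedge\Theta-\Theta\wedge\theta$.
\end{proof}

\subsection{Invariant metrics on automorphic bundles}

\nnpar{Fully decomposed bundles.} Let $\mathcal{B}=G/K$ be a bounded
symmetric domain, with compact dual $G_{\mathbb{C}}/P_{+}K_{\mathbb{C}}$. Let
$\Gamma\subset G$ be a neat arithmetic subgroup, and $M$ a smooth toroidal
compactification of $\Gamma\backslash\mathcal{B}$ whose boundary $D$ has
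normal crossings. A representation $\sigma$ of $K$, extended to
$P_{+}K_{\mathbb{C}}$ so as to be trivial on $P_{+}$, defines a homogeneous
holomorphic bundle on $\mathcal{B}$. Its quotient $E_{\sigma}$ by $\Gamma$ is
a \emph{fully decomposed automorphic vector bundle}. We give it the metric
$h$ induced by any $G$-invariant metric. The tangent and cotangent bundles
with the Bergman metric, which is K\"ahler, are examples.

Mumford proved that $E_{\sigma}$ has a unique extension $E$ to $M$ on which
$h$ is good \cite[Theorem 3.1]{Mu}, and that for the cotangent bundle this
extension is $\Omega^{1}_{M}(\log D)$ \cite[Proposition 3.4]{Mu}.

\begin{theorem}[Burgos Gil, Kramer, K\"uhn]\label{thm:aut}
The metric $h$ on $E$ is good of infinite order. In particular, it is
log-singular along $D$.
\end{theorem}

\begin{proof}
By Mumford's results and duality, $E$ and $T_{M}(-\log D)$ are good. In view
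of proposition \ref{prop:boot}, it is enough to see that every fully
decomposed bundle has parallel curvature. This is \'E.~Cartan's symmetry
argument, carried out on $\mathcal{B}$.

Since $P_{+}$ acts trivially, an orthogonal decomposition of $\sigma$ gives
an orthogonal and holomorphic decomposition of the bundle. So we may assume
that $\sigma$ is irreducible. The symmetry $s$ at the base point belongs to
the centre of $K$ \cite[Chapter VIII]{He}. By Schur's lemma it acts on the
fibre by a scalar, hence trivially on the endomorphisms of the fibre. On
the tangent space it acts by $-1$. Now $\nabla\Theta$ is a $G$-invariant
tensor with three tangent arguments and values in the endomorphisms. At the
base point it is therefore equal to its own negative. By homogeneity it
vanishes everywhere.
\end{proof}

\nnpar{Shimura varieties.} Let $(X,D)$ be a pair such that $X_{\infty}$ is a
disjoint union of compactifications as above, with boundary $D$. Regular
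models of smooth projective toroidal compactifications of Shimura varieties
of neat level provide examples. Let $E$ be a vector bundle on $X$ that
induces on each component Mumford's extension of a fully decomposed
automorphic bundle, with an invariant metric compatible with $F_{\infty}$.
Theorems \ref{thm:aut} and \ref{thm:main} then give the classes
$\widehat\phi(\overline E)\in\cha^{*}_{B}(X,D)$.

\end{document}
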